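\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Cao's Product Formula]{Division with Remainder and Cao's Product Formula for Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Cao proved that an integer matrix of determinant $k$, subject to an orthogonality condition and a coprimality condition, expands a product of $n$ theta functions into a sum of $k$ such products. We give a short, self-contained proof. Changing one row of the matrix makes it unimodular, and the exact covering system behind the formula then becomes the division of one integer by $k$. The proof uses no normal form theorem, no formula for the index of a lattice, and no counting of cosets. It works under a coprimality condition weaker than the original one, and this weaker condition is also necessary.
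\end{abstract}

\maketitle

\section{Introduction and Main Theorem}

Throughout, $0<|q|<1$. For $|ab|<1$, Ramanujan's theta function is the absolutely convergent series
\[
f(a,b):=\sum_{m=-\infty}^{\infty}a^{m(m+1)/2}b^{m(m-1)/2}.
\]
In particular, for $0<|P|<1$ and $Z\neq0$,
\begin{equation}\label{PZ}
f(PZ,P/Z)=\sum_{m=-\infty}^{\infty}P^{m^2}Z^m.
\end{equation}
Nothing else about $f$ will be needed.

A partition of $\Z^n$ into finitely many translates of a lattice is called an integer matrix exact covering system (ECS). For $n=1$, such a partition is given by division with remainder: each integer is $km+r$ for exactly one pair $(m,r)$ with $0\le r<k$. Substituting this into the series for $f(a,b)$ gives Ramanujan's dissection of a theta function into $k$ parts \cite[pp.~48--49, Entry 31]{Berndt}. For two theta functions, the classical analogue is Schr\"oter's formula \cite[p.~111]{Borwein}.

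Z.~Cao \cite[Theorem 1.4]{Cao} extended both results to $n$ theta functions. He showed that his theorem contains the quintuple and septuple product identities and the Blecksmith--Brillhart--Gerst theorem. Its proof establishes an ECS by counting. Cao quotes from M.~A.~Fiol \cite{Fiol} the fact that $B\Z^n$ has $|\det B|$ cosets in $\Z^n$. He then shows that $|\det B|$ chosen vectors lie in different cosets, and concludes that they represent all of them. The quoted fact carries the harder half of the argument; it is usually proved by reducing $B$ to a normal form or by comparing volumes.

Later, Cao and Y.~Hu determined exactly when these vectors form a set of representatives. Their criterion is stated in \cite[Theorem 2.1]{Cao2}; we have not seen their proof of it. Other extensions of Schr\"oter's formula to many factors are due to J.~Mc~Laughlin \cite{McL} and to Q.~Chen, X.~Ma and J.~Wang \cite{CMW}. R.~Chen, H.~Zhou and X.-J.~Zhu \cite{CZZ} proved a general formula for Siegel--Jacobi theta series by character sums, with the coset representatives left to be chosen in each application.

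In this paper we show that Cao's theorem, like Ramanujan's dissection, comes from a single division by $k$. The quotient and remainder give the existence and the uniqueness of the required representation together, so that neither the index formula nor a separate disjointness argument is needed. The tools are classical. Completing a set of rows to a unimodular matrix goes back to Hermite, and the matrix $T$ below is essentially a Hermite normal form \cite[Chapter II]{Newman}. It is also well known that a lattice with cyclic quotient can be described by one congruence; see, for example, \cite{PS}. We use none of these results, because here $T$ can be written down in one step. Only the proof is offered as a contribution, and the statement belongs to Cao and to Cao and Hu.

Let $l_1,\dots,l_n$ be positive integers, and let $a_ib_i=q^{l_i}$ for $1\le i\le n$. For column vectors $x,x'\in\Z^n$, put
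\[
\langle x,x'\rangle:=\sum_{i=1}^n l_ix_ix_i',
\qquad
w(x):=\prod_{i=1}^n a_i^{x_i(x_i+1)/2}\,b_i^{x_i(x_i-1)/2}.
\]
Multiplying $n$ absolutely convergent series gives
\begin{equation}\label{S}
\prod_{i=1}^n f(a_i,b_i)=\sum_{x\in\Z^n}w(x),
\end{equation}
and the terms on the right may be summed in any order. We write $e_j$ for the $j$th unit vector and $B^*=(b^*_{st})$ for the adjugate of a matrix $B$. Thus the $j$th column of $B^*$ lists the cofactors of the $j$th row of $B$.

\begin{thm}\label{main}
Let $B=(b_{is})$ be an $n\times n$ integer matrix with $k=\det B>0$, whose columns $v_1,\dots,v_n$ satisfy
\begin{equation}\label{orth}
\langle v_s,v_t\rangle=0\qquad(s\neq t).
\end{equation}
Let $j$ be an index such that
\begin{equation}\label{gcd}
\gcd(b^*_{1j},\dots,b^*_{nj})=1.
\end{equation}
Then
\begin{equation}\label{formula}
\prod_{i=1}^n f(a_i,b_i)
=\sum_{r=0}^{k-1}a_j^{\frac{r^2+r}{2}}b_j^{\frac{r^2-r}{2}}
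\prod_{s=1}^n f\Big(w(v_s)(a_jb_j)^{b_{js}r},\,w(-v_s)(a_jb_j)^{-b_{js}r}\Big).
\end{equation}
The sum over $r$ may also be taken over any complete residue system modulo $k$.
\end{thm}

\begin{rem}
Writing out $w(\pm v_s)$ turns \eqref{formula} into the formula of \cite[Theorem 1.4]{Cao}. The hypothesis there is that some entry $b^*_{ij}$ is coprime to $k$. This implies \eqref{gcd}, which is the Cao--Hu condition, because the greatest common divisor in \eqref{gcd} divides both $b^*_{ij}$ and $k=\sum_s b_{js}b^*_{sj}$. So Theorem \ref{main} contains Cao's theorem in full.
\end{rem}

\begin{proof}
By \eqref{gcd}, there are integers $u_s$ with $\sum_s u_sb^*_{sj}=1$. Let $U$ be the matrix $B$ with its $j$th row replaced by $(u_1,\dots,u_n)$. Expansion along that row gives $\det U=1$. Hence $y\mapsto m:=Uy$ permutes $\Z^n$, and $T=(t_{is}):=BU^{-1}$ is an integer matrix. Since $B$ agrees with $U$ outside row $j$, the matrix $T$ agrees with the identity outside row $j$, and so $t_{jj}=\det T=k$. The equation
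\begin{equation}\label{sub}
x=By+re_j,
\end{equation}
that is, $x=Tm+re_j$, therefore reads
\begin{equation}\label{div}
x_i=m_i\quad(i\ne j),\qquad x_j-\sum_{i\neq j}t_{ji}x_i=km_j+r.
\end{equation}
By division with remainder, each $x\in\Z^n$ has the form \eqref{sub} for exactly one $y\in\Z^n$ and one $r$ in $\{0,\dots,k-1\}$, or in any other fixed complete residue system modulo $k$.

Now substitute \eqref{sub} into \eqref{S}. Fix $p$ with $p^2=q$, and write $a_i=p^{l_i}z_i$ and $b_i=p^{l_i}/z_i$. Then $w(x)=p^{\langle x,x\rangle}z^x$, where $z^x:=\prod_i z_i^{x_i}$. For $x=re_j+\sum_s y_sv_s$, condition \eqref{orth} gives
\[
\langle x,x\rangle=l_jr^2+\sum_{s=1}^n\big(\langle v_s,v_s\rangle y_s^2+2l_jb_{js}r\,y_s\big).
\]
Consequently
\begin{equation}\label{split}
w(By+re_j)=w(re_j)\prod_{s=1}^nP_s^{\,y_s^2}Z_s^{\,y_s},
\qquad P_s:=p^{\langle v_s,v_s\rangle},\quad Z_s:=z^{v_s}(a_jb_j)^{b_{js}r}.
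\end{equation}
By \eqref{PZ}, the sum of \eqref{split} over $y\in\Z^n$ is $w(re_j)\prod_s f(P_sZ_s,P_s/Z_s)$. This is the $r$th term of \eqref{formula}, since $P_sz^{\pm v_s}=w(\pm v_s)$. Summing over $r$ completes the proof.
\end{proof}

The same computation shows that \eqref{gcd} cannot be weakened. The following is the necessity half of the Cao--Hu criterion, stated for theta functions.

\begin{cor}\label{converse}
Let $B$ be an integer matrix satisfying \eqref{orth}, with $k=\det B>0$, and fix $q$ and $j$. Then \eqref{formula} holds for all $a_i,b_i$ with $a_ib_i=q^{l_i}$ if and only if \eqref{gcd} holds.
\end{cor}

\begin{proof}
Only necessity remains to be shown. Let $\nu(x)\le k$ be the number of solutions $(y,r)$ of \eqref{sub} with $y\in\Z^n$ and $0\le r<k$. Since \eqref{split} does not depend on \eqref{gcd}, the two sides of \eqref{formula} are the Laurent series
\[
\sum_{x\in\Z^n}p^{\langle x,x\rangle}z^x
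\qquad\text{and}\qquad
\sum_{x\in\Z^n}\nu(x)\,p^{\langle x,x\rangle}z^x.
\]
If they agree for all nonzero $z_1,\dots,z_n$, then $\nu(x)=1$ for every $x$. Suppose that the entries of $h:=B^*e_j$ have a common divisor $g>1$. From $Bh=ke_j$ we see that $g$ divides $k$, and that $x=(k/g)e_j$ has the two representations $(y,r)=(0,k/g)$ and $(h/g,0)$. This is a contradiction.
\end{proof}

\section{Products of Two Theta Functions}

For $n=2$ and $j=1$, condition \eqref{gcd} says that $\gcd(b_{21},b_{22})=1$. In this case Theorem \ref{main} is \cite[Theorem 3.1]{Cao2}, which includes \cite[Theorem 2.1]{Cao}. If $u_1b_{22}-u_2b_{21}=1$, the factorization $B=TU$ in the proof is
\[
\begin{pmatrix}b_{11}&b_{12}\\ b_{21}&b_{22}\end{pmatrix}
=\begin{pmatrix}k&u_1b_{12}-u_2b_{11}\\ 0&1\end{pmatrix}
\begin{pmatrix}u_1&u_2\\ b_{21}&b_{22}\end{pmatrix}.
\]
The case $j=2$ is similar, and it gives the following classical result. Put $\Theta(z,q):=f(qz,q/z)$.

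\begin{cor}[Schr\"oter's Formula]
For positive integers $\alpha,\beta$ and nonzero $z_1,z_2$,
\begin{align*}
\Theta(z_1,q^\alpha)\,\Theta(z_2,q^\beta)
=\sum_{r=0}^{\alpha+\beta-1}&z_2^rq^{\beta r^2}\,
\Theta\big(z_1z_2q^{2\beta r},q^{\alpha+\beta}\big)\\
&\times\Theta\big(z_1^{-\beta}z_2^{\alpha}q^{2\alpha\beta r},q^{\alpha\beta(\alpha+\beta)}\big).
\end{align*}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $(a_1,b_1)=(q^\alpha z_1,q^\alpha/z_1)$, $(a_2,b_2)=(q^\beta z_2,q^\beta/z_2)$, $j=2$, and
\[
B=\begin{pmatrix}1&-\beta\\ 1&\alpha\end{pmatrix}
=\begin{pmatrix}1&0\\ 1&\alpha+\beta\end{pmatrix}
\begin{pmatrix}1&-\beta\\ 0&1\end{pmatrix}.
\]
Here $(l_1,l_2)=(2\alpha,2\beta)$, so \eqref{orth} holds, and the second column of $B^*$ has entries $\beta$ and $1$.
\end{proof}

In this example \eqref{div} divides $x_2-x_1$ by $\alpha+\beta$, which is the substitution in the usual proof of Schr\"oter's formula. The proof of Theorem \ref{main} may be regarded as the extension of that argument to $n$ variables.

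\section{Products of Three or More Theta Functions}

The proof also tells us which term of \eqref{formula} contains a given $w(x)$. For the first matrix in \cite[Section 3]{Cao}, take $l_1=l_2=l_3=1$ and $j=1$. The first column of $B^*$ has entries $1,2,3$, so we may choose $(u_1,u_2,u_3)=(1,0,0)$. Then
\[
B=\begin{pmatrix}1&1&1\\ 2&-1&0\\ 1&1&-1\end{pmatrix}
=\begin{pmatrix}6&-2&-1\\ 0&1&0\\ 0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\ 2&-1&0\\ 1&1&-1\end{pmatrix},
\]
and $r$ is the remainder of $x_1+2x_2+x_3$ on division by $6$. Theorem \ref{main} gives Cao's six-term identity in the following form.

\begin{cor}
If $a_1b_1=a_2b_2=a_3b_3=q$, then
\begin{align*}
\prod_{i=1}^3f(a_i,b_i)=\sum_{r=0}^{5}&a_1^{r}q^{r(r-1)/2}
f\big(a_1a_2^2a_3q^{1+r},\,b_1b_2^2b_3q^{1-r}\big)\\
&\times f\big(a_1b_2a_3q^{r},\,b_1a_2b_3q^{-r}\big)
f\big(a_1b_3q^{r},\,b_1a_3q^{-r}\big).
\end{align*}
\end{cor}

Finally, the coprimality assumption in Cao's theorem is a real hypothesis and does not follow from \eqref{orth}. If $B$ is a $4\times4$ Hadamard matrix of determinant $16$ and all the $l_i$ equal $1$, then \eqref{orth} holds but $B^*=4B^{T}$. By Corollary \ref{converse}, formula \eqref{formula} is then not an identity for any $j$. In particular, the sixteen-term expansion printed for such a matrix in Section 3 of the arXiv version of \cite{Cao} is not covered by the theorem, and it needs different coset representatives.

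\begin{thebibliography}{99}

\bibitem{Berndt}
B.~C.~Berndt, \emph{Ramanujan's Notebooks, Part III}, Springer, New York, 1991.

\bibitem{Borwein}
J.~M.~Borwein and P.~B.~Borwein, \emph{Pi and the AGM}, Wiley, New York, 1987.

\bibitem{Cao}
Z.~Cao, \emph{Integer matrix exact covering systems and product identities for theta functions}, Int. Math. Res. Not. IMRN (2011), no.~19, 4471--4514. Numbering follows arXiv:1005.5116.

\bibitem{Cao2}
Z.~Cao, \emph{Quadratic forms, exact covering systems, and product identities for theta functions}, arXiv:2503.11445.

\bibitem{CMW}
Q.~Chen, X.~Ma, and J.~Wang, \emph{New theta function identities in view of certain system of linear equations}, arXiv:2612.40966.

\bibitem{CZZ}
R.~Chen, H.~Zhou, and X.-J.~Zhu, \emph{Theta relations}, arXiv:2610.27959.

\bibitem{Fiol}
M.~A.~Fiol, \emph{Congruences in $\Z^n$, finite Abelian groups and the Chinese remainder theorem}, Discrete Math. \textbf{67} (1987), 101--105.

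\bibitem{McL}
J.~Mc~Laughlin, \emph{A generalization of Schr\"oter's formula}, Ann. Comb. \textbf{23} (2019), 889--906.

\bibitem{Newman}
M.~Newman, \emph{Integral Matrices}, Academic Press, New York, 1972.

\bibitem{PS}
A.~Paz and C.~P.~Schnorr, \emph{Approximating integer lattices by lattices with cyclic factor groups}, in Automata, Languages and Programming, Lecture Notes in Comput. Sci., vol.~267, Springer, Berlin, 1987, pp.~386--393.

\end{thebibliography}

\end{document}
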